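\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\BS}{\mathrm{BS}}

\begin{document}
\title{The Spectra of the Solvable Baumslag--Solitar Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of the simple random walk on the
Baumslag--Solitar group $\BS(1,n)$ for even $n\geq 4$, the case left
open by Martin and Valette: it is the interval
$[-\cos^2\frac{\pi}{2n+2},1]$. We then prove that, for all but
finitely many $n$, the spectral measure is absolutely continuous. In
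fact, for each $r$, its density is of class $C^r$ once $n$ is large
enough. We also remove the Generalised Riemann Hypothesis from a
result of Martin and Valette on the oriented Cayley graph.
\end{abstract}
\maketitle

\section{Introduction}

To a group with a finite generating set, Kesten \cite{Kesten} attached
a Markov operator and a probability measure on its spectrum, whose
moments are the return probabilities of the simple random walk. For an
amenable group the top of the spectrum is $1$. Amenability says little
about the rest of the spectrum, or about the type of the measure. For
instance, lamplighter groups with suitable generators have purely
atomic spectral measures \cite{GZ,DS,KSS}.

The closest torsion-free relatives of the lamplighter groups are the
solvable Baumslag--Solitar groups
$$\BS(1,n)=\langle a,b\mid aba^{-1}=b^n\rangle=\Z[1/n]\rtimes\Z,
\qquad n\geq 2.$$
Their Markov operators $M=\frac14(a+a^{-1}+b+b^{-1})$ were studied by
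Martin and Valette \cite{MV}. They found the spectrum to be $[-1,1]$
for odd $n$ and $[-\frac34,1]$ for $n=2$. For even $n\geq4$ they showed
that it is an interval $[r_n,1]$ with
$-1<r_n\leq-\cos^2\frac{\pi}{2n+2}$, but did not determine $r_n$. They
also proved, assuming the Generalised Riemann Hypothesis, that the
spectrum of $\frac12(a+b)$ contains the circle of radius $\frac12$
about the origin.

Up to scaling, the spectral measure of $M$ is the density of states of
the discrete Schr\"odinger operator with potential $2\cos(n^k\theta)$.
It is therefore log-H\"older continuous, by a theorem of Craig and
Simon \cite{CS}. For potentials generated by expanding maps, Bourgain
and Schlag \cite{BSch} obtained H\"older continuity at small coupling,
and positivity of the Lyapunov exponent has been studied in great
generality \cite{ADZ}. These results do not rule out a singular
continuous part. Smoothness of the density of states is known for many
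\emph{independent} potentials \cite{ST,CK,Bourgain}. Here, however, a
single angle determines the potential on a whole half-line, so one
cannot average over one site while keeping the others fixed. We are not
aware of any $n\geq2$ for which the spectral type of $M$ has been
determined.

In this paper we show that $r_n=-\cos^2\frac{\pi}{2n+2}$
(Theorem~\ref{spectrum}), which completes the calculation of the
spectra. We show, unconditionally, that the spectrum of $\frac12(a+b)$
contains the whole disc of radius $\frac12$ (Proposition~\ref{disc}).
Both proofs are elementary. Most of our work goes into
Theorem~\ref{smooth}: for every $r\geq0$ and all sufficiently large
$n$, the spectral measure of $M$ has a density of class $C^r$. We do
not compute the threshold for $n$, and the spectral type for small $n$
remains open.

The proof of Theorem~\ref{smooth} converts the recursion for the
characteristic polynomials of finite sections into a covering map of a
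torus, and estimates the transfer operator of this map on Sobolev
spaces. The principle that transversality of the inverse branches
forces smoothing is due to Tsujii \cite{Tsujii1} and to Avila,
Gou\"ezel and Tsujii \cite{AGT}. We use it in the form of Tsujii's
virtual expansion condition \cite{Tsujii2}, and include a proof of the
estimate that we need. The point particular to our map is that
transversality degenerates along a circle in the torus and has to be
recovered from the preceding step.

\section{Markov operators, spectral measures and the solenoid}

This section sets up the standard reduction of $M$ to a family of
operators on $\ell^2(\Z)$.

Let $\Gamma=\BS(1,n)$ act on the complex Hilbert space
$\ell^2(\Gamma)$ by left translation. It is convenient to work with the
adjacency operator $A=4M$. Its \emph{spectral measure} is the
probability measure $\nu$ on $[-4,4]$ defined by
$$\int f\,\mathrm d\nu=\langle f(A)\delta_1,\delta_1\rangle.$$
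Since $A$ commutes with right translations, a spectral projection of
$A$ vanishes exactly when the corresponding Borel set is $\nu$-null.
Thus $\nu$ determines the spectral type of $A$.

\subsection{Fourier decomposition}
Put $\TT=\R/2\pi\Z$. The elements $b_k=a^kba^{-k}$ satisfy
$b_{k+1}=b_k^n$ and generate the normal subgroup $B\cong\Z[1/n]$.
Writing the value of a character at $b_k$ as $e^{i\theta_k}$, we
identify the dual of $B$ with the solenoid
$$\Omega=\{\theta\in\TT^{\Z}\mid\theta_{k+1}=n\theta_k
\text{ for all }k\}.$$
We give $\Omega$ its Haar probability measure, for which the shift is
ergodic. Each $\theta_k$ is uniformly distributed. Given
$\theta_{k+1}$, the angle $\theta_k$ is uniform on $n$ equally spaced
points.

Apply the Fourier transform on each coset $a^{-k}B$. Since
$ba^{-k}=a^{-k}b_k$, this identifies $\ell^2(\Gamma)$ with
$L^2(\Omega,\ell^2(\Z))$ in such a way that, over the point $\theta$,
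\begin{equation}\label{fibre}
(a\psi)(k)=\psi(k+1),\qquad (b\psi)(k)=e^{i\theta_k}\psi(k).
\end{equation}
Hence $A$ is the direct integral of the operators
$$(H_\theta\psi)(k)=\psi(k+1)+\psi(k-1)+2\cos\theta_k\,\psi(k),$$
and $\int f\,\mathrm d\nu=\EE\langle f(H_\theta)\delta_0,\delta_0\rangle$.

\begin{lemma}\label{approx}
Let $S$ belong to the complex group algebra of $\Gamma$ and let
$\theta\in\Omega$. Every approximate eigenvalue of the operator
$S_\theta$ defined by \eqref{fibre} belongs to $\Sp(S)$.
\end{lemma}
\begin{proof}
Let $z$ be an approximate eigenvalue and let $\varepsilon>0$. Choose a
finitely supported unit vector $\psi$ with
$\|(S_\theta-z)\psi\|<\varepsilon$. The inequality persists on a
neighbourhood $U$ of $\theta$, and $U$ has positive measure. The vector
$v=1_U\otimes\psi$ then satisfies $\|(S-z)v\|<\varepsilon\|v\|$.
\end{proof}

\subsection{Finite sections}
Let $H_\theta^N$ be the compression of $H_\theta$ to
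$\{1,\ldots,N\}$. For fixed $m$, the diagonal entries of
$(H^N_\theta)^m$ and $H_\theta^m$ agree except at boundedly many
indices. So, by the method of moments, the expected eigenvalue
distribution of $H_\theta^N$ converges weakly to $\nu$. A symmetric
perturbation of rank one changes the number of eigenvalues below $E$ by
at most one. Therefore, if $J_N$ is obtained by adding any real random
variable to the first diagonal entry of $H^N_\theta$, then
\begin{equation}\label{counting}
\nu((-\infty,E])=\lim_{N\to\infty}\frac1N\,
\EE\,\#\{\text{eigenvalues of $J_N$ below }E\}
\end{equation}
whenever $E$ is not an atom of $\nu$.

\section{Calculation of the spectra}

We now determine the spectrum of $M$, and then treat the oriented
Cayley graph. For even $n$, the reason that the spectrum stays away
from $-1$ is that an angle close to $\pi$ is followed by one far from
$\pi$. The next lemma makes this exact.

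\begin{lemma}\label{lower}
Let $n\geq4$ be even and put $\alpha=\pi/(n+1)$. Then
$H_\theta\geq-2-2\cos\alpha$ for every $\theta\in\Omega$.
\end{lemma}
\begin{proof}
Set $W_k=2\cos\theta_k+2\cos\alpha$. The quadratic form of
$H_\theta+2+2\cos\alpha$ is
\begin{equation}\label{form}
\sum_k|\psi(k)+\psi(k+1)|^2+\sum_kW_k|\psi(k)|^2.
\end{equation}
Suppose that $W_k=-w<0$. Then $\theta_k=\pi\pm(\alpha-\eta)$ with
$0<\eta\leq\alpha$, and
$$w=2\int_{\alpha-\eta}^{\alpha}\sin t\,\mathrm dt\leq2\eta\sin\alpha,
\qquad w\leq2-2\cos\frac\pi5<\frac12.$$
As $n$ is even and $n\alpha=\pi-\alpha$, we have
$\theta_{k+1}=\pm(\pi-\alpha-n\eta)$. Now $\alpha+n\eta\leq\pi$ and
$\alpha+2\eta\leq3\alpha\leq\pi-\alpha$, so
$$W_{k+1}=2\int_\alpha^{\alpha+n\eta}\sin t\,\mathrm dt
\geq2\int_\alpha^{\alpha+2\eta}\sin t\,\mathrm dt
\geq4\eta\sin\alpha\geq2w.$$
In particular $W_{k+1}>0$, so the pairs $\{k,k+1\}$ with $W_k<0$ are
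disjoint. For such a pair, the terms
$$|\psi(k)+\psi(k+1)|^2+W_k|\psi(k)|^2+W_{k+1}|\psi(k+1)|^2$$
dominate the form with matrix
$\left(\begin{smallmatrix}1-w&1\\1&1+2w\end{smallmatrix}\right)$. This
matrix has positive trace and determinant $w(1-2w)>0$. All remaining
terms of \eqref{form} are non-negative.
\end{proof}

\begin{theorem}\label{spectrum}
The Markov operator of the simple random walk on $\BS(1,n)$ has
spectrum
$$\Sp(M)=\begin{cases}[-1,1]&\text{if $n$ is odd,}\\[2pt]
\left[-\cos^2\dfrac{\pi}{2n+2},\,1\right]&\text{if $n$ is even.}
\end{cases}$$
\end{theorem}
\begin{proof}
The cases of odd $n$ and of $n=2$ are due to Martin and Valette
\cite{MV}, as recalled in the introduction. Let $n\geq4$ be even. By
Lemma~\ref{lower}, $\Sp(A)\subseteq[-2-2\cos\alpha,4]$. The sequences
$\theta_k=0$ and $\theta_k=(-1)^k(\pi-\alpha)$ lie in $\Omega$ and give
the constant potentials $2$ and $-2\cos\alpha$. By Lemma~\ref{approx},
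$\Sp(A)$ contains $[0,4]$ and $[-2-2\cos\alpha,2-2\cos\alpha]$. These
intervals overlap, and $(2+2\cos\alpha)/4=\cos^2(\alpha/2)$.
\end{proof}

The operator $a+b$ is a weighted shift in each fibre, and a familiar
argument for such shifts applies.

\begin{proposition}\label{disc}
For every $n\geq2$, the spectrum of $\frac12(a+b)$ contains the closed
disc of radius $\frac12$ about the origin.
\end{proposition}
\begin{proof}
It suffices to show that each $z$ with $|z|<1$ lies in $\Sp(a+b)$.
Define $\psi$ on $\Z$ by $\psi(0)=1$ and
$\psi(k+1)=(z-e^{i\theta_k})\psi(k)$. The function $\log|z-e^{it}|$ is
bounded and has mean zero. By the ergodic theorem we may therefore
choose $\theta$ so that $\log|\psi(k)|=o(|k|)$ as $k\to\pm\infty$.

Let $\psi_N$ be the restriction of $\psi$ to $[-N,N]$ and put
$s_N=\|\psi_N\|^2$. Only the two ends contribute to the error, and
$$\|((a+b)_\theta-z)\psi_N\|^2=|\psi(-N)|^2+|\psi(N+1)|^2
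\leq4(s_N-s_{N-1}).$$
Since $s_N$ grows subexponentially, $\liminf(s_N-s_{N-1})/s_N=0$. Now
apply Lemma~\ref{approx}.
\end{proof}

\section{Dynamics on the torus and transfer operators}

Here we express the distribution function of $\nu$ through the iterates
of a transfer operator, and establish the estimates on this operator
that we shall need. Throughout, $E$ ranges over $I=[-5,5]$, and all
estimates are uniform in $E$. Constants in $O(\cdot)$ are absolute. A
constant $C_s$ depends only on the integer $s$, whereas a constant $K$
may depend on both $s$ and $n$. Their values may change from line to
line.

\subsection{The recursion}
Identify $x\in P=\R/\pi\Z$ with the line spanned by
$v(x)=(\cos x,\sin x)$. For $\varphi\in\TT$, let $g(\varphi,\cdot)$ be
the diffeomorphism of $P$ induced by
$$T(\varphi)=\begin{pmatrix}E-2\cos\varphi&-1\\1&0\end{pmatrix}.$$
Thus $\tan g(\varphi,x)=1/(E-2\cos\varphi-\tan x)$. Direct calculation
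gives
\begin{equation}\label{derivatives}
\partial_xg=\|T(\varphi)v(x)\|^{-2},\qquad
\sin^2g=\cos^2x\cdot\partial_xg,\qquad
\partial_\varphi g=-2\sin\varphi\,\sin^2g.
\end{equation}
Since $\|T(\varphi)^{\pm1}\|\leq8$, we have
$\frac1{64}\leq\partial_xg\leq64$.

Let $Y=\TT\times P$, with normalised Lebesgue measure. The map
$$\Phi(\varphi,x)=(n\varphi,g(\varphi,x))$$
is a smooth covering of $Y$ of degree $n$. Its \emph{transfer operator}
$\LL=\LL_E$ is given by
$$\LL f(y)=\sum_{\Phi(y')=y}\frac{f(y')}{\det D\Phi(y')}.$$
It satisfies $\int h\,\LL f=\int(h\circ\Phi)f$ for bounded $h$, and it
does not increase the $L^1$ norm.

\begin{lemma}\label{formula}
If $E\in I$ is not an atom of $\nu$, then
$$\nu((-\infty,E])=\lim_{N\to\infty}\frac1N\sum_{k=1}^N
\int_{\TT\times(0,\pi/2)}\LL_E^k1.$$
\end{lemma}
\begin{proof}
Let $x_1$ be uniform on $P$ and independent of $\theta$, and put
$x_{k+1}=g(\theta_k,x_k)$. Then $(\theta_{k+1},x_{k+1})$ has density
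$\LL^k1$. In particular, every $\tan x_k$ is almost surely finite and
non-zero.

Form $J_N$ by adding $\tan x_1$ to the first diagonal entry of
$H_\theta^N$. The ratios $d_k$ of consecutive leading principal minors
of $J_N-E$ satisfy
$$d_1=2\cos\theta_1-E+\tan x_1,\qquad
d_{k+1}=2\cos\theta_{k+1}-E-1/d_k.$$
By induction, $d_k=-1/\tan x_{k+1}$. By Sylvester's law of inertia, the
number of eigenvalues of $J_N$ below $E$ equals the number of $k\leq N$
with $d_k<0$, that is, with $x_{k+1}\in(0,\pi/2)$. The lemma now
follows from \eqref{counting}.
\end{proof}

\subsection{Transversality}
Put $\Psi=\Phi^3$. The map $\Psi$ need not expand in the direction of
$x$. We show that, nevertheless, any given covector is stretched by
most of the branches. By \eqref{derivatives}, $\partial_\varphi g$
vanishes for every branch on the circle $g=0$. This accounts for the
two cases in the proof.

\begin{lemma}\label{transversal}
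Let $s\geq1$. For all $n$ larger than an absolute constant, all
$y\in Y$ and all unit vectors $\eta\in\R^2$,
$$\frac1{n^3}\sum_{\Psi(y')=y}|D\Psi(y')^{\mathsf T}\eta|^{-2s}
\leq C_s\,n^{-1/4}.$$
\end{lemma}
\begin{proof}
Write $y=(\varphi_0,z_0)$. A uniformly random point
$y'=(\varphi_3,z_3)$ of $\Psi^{-1}(y)$ is obtained by choosing, for
$i=1,2,3$, a uniformly random preimage $(\varphi_i,z_i)$ of
$(\varphi_{i-1},z_{i-1})$ under $\Phi$. At each step, $\varphi_i$ is
uniform on $n$ equally spaced points, and its choice determines $z_i$.
The chain rule and \eqref{derivatives} give
$$D\Psi(y')=\begin{pmatrix}n^3&0\\n^3\sigma&\kappa\end{pmatrix},
\qquad 64^{-3}\leq\kappa\leq64^3,$$
where
\begin{equation}\label{slope}
\sigma=-\frac2n\sin\varphi_1\sin^2z_0
-\frac2{n^2}\,\partial_xg(\varphi_1,z_1)\sin\varphi_2\sin^2z_1
+O(n^{-3}).
\end{equation}
We claim that, uniformly in $t\in\R$,
\begin{equation}\label{spread}
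\mathbb P\left(|\sigma-t|\leq n^{-5/2}\right)=O(n^{-1/4}).
\end{equation}

The angles whose sine lies in a given interval of length $\varepsilon$
form at most two arcs, each of length $O(\sqrt\varepsilon)$. So they
include a proportion $O(\sqrt\varepsilon+1/n)$ of any $n$ equally
spaced points.

Suppose first that $\sin^2z_0\geq\frac1{128}$. By \eqref{slope}, the
event in \eqref{spread} confines $\sin\varphi_1$ to a fixed interval of
length $O(1/n)$. Its probability is therefore $O(n^{-1/2})$.

Suppose instead that $\sin^2z_0<\frac1{128}$. By \eqref{derivatives},
$\cos^2z_1\leq64\sin^2z_0<\frac12$, whatever the choice of $\varphi_1$.
Condition on $\varphi_1$. Then the first term of \eqref{slope} is
fixed, and so is the coefficient of $\sin\varphi_2$, which has absolute
value at least $n^{-2}/64$. The event now confines $\sin\varphi_2$ to
an interval of length $O(n^{-1/2})$, so its conditional probability is
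$O(n^{-1/4})$. This proves \eqref{spread}.

For $\eta=(\eta_1,\eta_2)$ we have
$$D\Psi(y')^{\mathsf T}\eta=(n^3(\eta_1+\sigma\eta_2),\,\kappa\eta_2).$$
Take $n$ so large that $|\sigma|\leq1$. If $|\eta_2|\leq\frac12$, this
vector has length at least $n^3/4$ for every $y'$. If
$|\eta_2|>\frac12$, its length is always at least $64^{-3}/2$.
Moreover, by \eqref{spread} with $t=-\eta_1/\eta_2$, its length is at
least $\sqrt n/2$ outside an event of probability $O(n^{-1/4})$. The
required bound follows in both cases.
\end{proof}

\subsection{Smoothing}
For an integer $s\geq1$, let $|f|_s$ be the $L^2$ norm of the tensor
$\nabla^sf$ of partial derivatives of order $s$. We norm the Sobolev
space $H^s(Y)$ by $\|f\|_s=|f|_s+\|f\|_{L^1}$, and we write $\|f\|_0$
for the $L^2$ norm. The inclusion of $H^s$ in $H^{s-1}$ is compact, so
for every $\varepsilon>0$ there is a constant $K_\varepsilon$ with
\begin{equation}\label{ehrling}
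\|f\|_{s-1}\leq\varepsilon\|f\|_s+K_\varepsilon\|f\|_{L^1}.
\end{equation}
The inverse branches of $\Phi$ are smooth jointly in $y$ and $E$.
Differentiating the definition of $\LL$ therefore gives
\begin{equation}\label{loss}
\|(\partial_E^i\LL)f\|_{s-i}\leq K\|f\|_s\qquad(0\leq i\leq s).
\end{equation}

The next proposition is a version of the estimate in \cite{Tsujii2}.

\begin{proposition}\label{LY}
Let $s\geq1$. If $n$ is sufficiently large in terms of $s$, then
$$\|\LL^jf\|_s\leq K\left(2^{-j/3}\|f\|_s+\|f\|_{L^1}\right)$$
for all $f\in H^s(Y)$ and all $j\geq0$.
\end{proposition}
\begin{proof}
We may assume that $f$ is smooth. Cover $Y$ by finitely many small open
squares, independently of $E$. For a square $U$ with centre $y_0$, let
$\psi_\beta$, $1\leq\beta\leq n^3$, be the inverse branches of $\Psi$
on $U$, and put $B_\beta=D\Psi(\psi_\beta(y_0))^{\mathsf T}$. Take the
squares so small that
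\begin{equation}\label{frozen}
\|B_\beta\,D\psi_\beta(y)^{\mathsf T}\|\leq2\qquad(y\in U).
\end{equation}
Choose smooth real functions $\chi_U$, compactly supported in $U$, with
$\sum_U\chi_U^2=1$. By the Leibniz rule and \eqref{loss},
\begin{equation}\label{localise}
|\LL^3f|_s^2\leq2\sum_U|\chi_U\LL^3f|_s^2+K\|f\|_{s-1}^2.
\end{equation}

Fix $U$ and regard it as a subset of $\R^2$. Since
$\det D\Psi=n^3\kappa$, we have
$$\chi_U\LL^3f=n^{-3}\sum_\beta G_\beta,\qquad
G_\beta=\chi_U\cdot(f/\kappa)\circ\psi_\beta.$$
At each frequency $\eta\neq0$, the Cauchy--Schwarz inequality and
Lemma~\ref{transversal} yield
\begin{align*}
|\eta|^{2s}\Big|n^{-3}\sum_\beta\widehat G_\beta(\eta)\Big|^2
&\leq\Big(n^{-3}\sum_\beta\frac{|\eta|^{2s}}{|B_\beta\eta|^{2s}}\Big)
\Big(n^{-3}\sum_\beta|B_\beta\eta|^{2s}|\widehat G_\beta(\eta)|^2\Big)\\
&\leq C_sn^{-1/4}\,n^{-3}\sum_\beta|B_\beta\eta|^{2s}
|\widehat G_\beta(\eta)|^2.
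\end{align*}
By Plancherel's theorem,
$$|\chi_U\LL^3f|_s^2\leq C_sn^{-1/4}\,n^{-3}\sum_\beta
\int_U|B_\beta^{\otimes s}\nabla^sG_\beta|^2.$$
Up to terms involving derivatives of $f$ of order less than $s$, the
tensor $\nabla^sG_\beta$ equals
$$\chi_U\,(D\psi_\beta^{\mathsf T})^{\otimes s}
\left((\kappa^{-1}\nabla^sf)\circ\psi_\beta\right).$$
Using \eqref{frozen} and the absolute bounds on $\kappa$, we obtain
$$|\chi_U\LL^3f|_s^2\leq C_sn^{-1/4}\int_U\chi_U^2\;n^{-3}\sum_\beta
|\nabla^sf|^2\circ\psi_\beta+K\|f\|_{s-1}^2.$$
The sum over $U$ of the integrals on the right is
$\int_Y\kappa|\nabla^sf|^2$, by a change of variables. So
\eqref{localise} becomes
$$|\LL^3f|_s^2\leq C_sn^{-1/4}|f|_s^2+K\|f\|_{s-1}^2.$$

Now take $n$ so large that $C_sn^{-1/4}\leq\frac1{16}$. Applying
\eqref{ehrling}, with $\varepsilon$ depending on $n$, we get
$$\|\LL^3f\|_s\leq\tfrac12\|f\|_s+K\|f\|_{L^1}.$$
Since $\LL$ does not increase the $L^1$ norm and is bounded on $H^s$,
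the proposition follows by iteration.
\end{proof}

\subsection{Contraction on the fibres}
Write
$$T_j(\varphi)=T(n^{j-1}\varphi)\cdots T(n\varphi)T(\varphi).$$
We need to know that these products grow. We deduce this from the
independent case, an approach also taken by Bourgain and
Bourgain-Chang \cite{BBC}.

We use the following case of Furstenberg's theorem \cite{BL}. Let
$S_1,S_2,\ldots$ be independent copies of
$\left(\begin{smallmatrix}V&-1\\1&0\end{smallmatrix}\right)$, where $V$
is a bounded non-constant real random variable. Then
$N^{-1}\EE\log\|S_N\cdots S_1v\|$ converges to a positive constant,
uniformly in the unit vector $v$. The same is true of the transposed
matrices, since transposition amounts here to conjugation by
$\mathrm{diag}(1,-1)$.

\begin{lemma}\label{growth}
If $n$ is larger than an absolute constant, then for every $E\in I$ we
have $\|T_j(\varphi)\|\to\infty$ for almost every $\varphi$.
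\end{lemma}
\begin{proof}
Let $\tau_0,\tau_1,\ldots$ be independent and uniform on $\TT$. By
Furstenberg's theorem, continuity and the compactness of $I$, there is
$N_0$ with the following property. For each $E\in I$, some $N\leq N_0$
satisfies
$$\EE\log\|T(\tau_0)^{\mathsf T}\cdots T(\tau_{N-1})^{\mathsf T}v\|
\geq1$$
for all unit vectors $v$.

Given $\theta_N$, we can generate $\theta_{N-1},\ldots,\theta_0$ with
their correct conditional law by taking $\theta_k$ to be the preimage
of $\theta_{k+1}$ nearest to $\tau_k$. Then
$|\theta_k-\tau_k|\leq\pi/n$. By uniform continuity, for large $n$,
$$\EE\left[\log\|T(\theta_0)^{\mathsf T}\cdots
T(\theta_{N-1})^{\mathsf T}v\|\;\middle|\;\theta_N\right]\geq\tfrac12$$
for all $\theta_N$ and all unit vectors $v$.

Apply $T_{jN}(\theta_0)^{\mathsf T}$ to a fixed unit vector, one block
of $N$ factors at a time. The vector entering the block with indices
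$iN,\ldots,(i+1)N-1$ is a function of $\theta_{(i+1)N}$. Hence
$\EE\log\|T_{jN}(\theta_0)\|\geq j/2$. By the subadditive ergodic
theorem, $j^{-1}\log\|T_j(\varphi)\|$ has a positive limit almost
everywhere.
\end{proof}

Let $Z^s$ be the space of $q\in H^s(Y)$ such that
$\int_Pq(\varphi,x)\,\mathrm dx=0$ for almost every $\varphi$. It is
invariant under $\LL$, because $\Phi$ maps fibres to fibres.

\begin{proposition}\label{decay}
Let $s\geq1$. If $n$ is sufficiently large in terms of $s$, there is
$\rho<1$ such that
$$\|\LL_E^jq\|_s\leq K\rho^j\|q\|_s$$
for all $E\in I$, $q\in Z^s$ and $j\geq0$.
\end{proposition}
\begin{proof}
Fix $E$ and $q\in Z^s$. For a continuous function $h$ on $Y$,
$$\int h\,\LL^jq=\int_Y h\big(n^j\varphi,T_j(\varphi)\cdot x\big)\,
q(\varphi,x).$$
An element of $\mathrm{SL}_2(\R)$ of large norm maps the complement of
a short arc of $P$ into a short arc. Since $q(\varphi,\cdot)$ has mean
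zero, Lemma~\ref{growth} shows that the integral over $x$ tends to zero
for almost every $\varphi$. By dominated convergence,
$\int h\,\LL^jq\to0$. By Proposition~\ref{LY}, the sequence $\LL^jq$ is
bounded in $H^s$, and so is relatively compact in $L^1$. It follows
that $\|\LL^jq\|_{L^1}\to0$.

The unit ball of $Z^s$ is relatively compact in $L^1$, where the
operators $\LL^j$ have norm at most $1$. Therefore
$$m_j(E)=\sup\{\|\LL^j_Eq\|_{L^1}\mid q\in Z^s,\ \|q\|_s\leq1\}$$
decreases to zero for each $E$. Each $m_j$ is continuous by
\eqref{loss}, so the convergence is uniform on $I$ by Dini's theorem.
Two applications of Proposition~\ref{LY} now give
$$\|\LL^{2j}q\|_s\leq K\left(2^{-j/3}+m_j(E)\right)\|q\|_s.$$
For some $j$ independent of $E$, the right hand side is at most
$\frac12\|q\|_s$, and the proposition follows.
\end{proof}

\section{Smoothness of the spectral measure}

It remains to differentiate the formula of Lemma~\ref{formula} with
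respect to $E$. Each differentiation costs one derivative on $Y$, as is
usual in the perturbation theory of transfer operators \cite{GL}.

\begin{lemma}\label{parameter}
Let $s\geq1$, let $n$ be sufficiently large in terms of $s$, and put
$f_k=\LL_E^k1$. Then
$$\sup_{k\geq0}\ \sup_{E\in I}\ \|\partial_E^mf_k\|_{s-m}<\infty
\qquad(0\leq m\leq s-1).$$
\end{lemma}
\begin{proof}
Take $n$ so large that Propositions~\ref{LY} and~\ref{decay} hold for
all the orders $1,\ldots,s$. Each $f_k$ is a smooth function on
$I\times Y$. We use induction on $m$. The case $m=0$ is
Proposition~\ref{LY}.

Let $m\geq1$ and write $h_k=\partial_E^mf_k$. Then $h_0=0$, and
differentiating $f_{k+1}=\LL f_k$ gives
$$h_{k+1}=\LL h_k+q_k,\qquad
q_k=\sum_{i=1}^m\binom mi(\partial_E^i\LL)\,\partial_E^{m-i}f_k.$$
By \eqref{loss} and the inductive hypothesis, $\|q_k\|_{s-m}\leq K$.
The marginal of $f_k$ on $\TT$ is uniform for every $E$, so $h_k$ lies
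in $Z^{s-m}$. Hence so does $q_k=h_{k+1}-\LL h_k$. By
Proposition~\ref{decay},
$$\|h_k\|_{s-m}=\Big\|\sum_{j=0}^{k-1}\LL^jq_{k-1-j}\Big\|_{s-m}
\leq\frac K{1-\rho},$$
which completes the induction.
\end{proof}

\begin{theorem}\label{smooth}
For every $r\geq0$ there is $n_0(r)$ such that, for all
$n\geq n_0(r)$, the spectral measure of the simple random walk on
$\BS(1,n)$ has a density of class $C^r$ on $\R$. In particular, for all
but finitely many $n$, the Markov operator of $\BS(1,n)$ has purely
absolutely continuous spectrum.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{parameter} with $s=r+3$. The functions
$$F_N(E)=\frac1N\sum_{k=1}^N\int_{\TT\times(0,\pi/2)}f_k$$
then have derivatives up to order $r+2$ bounded on $I$, uniformly in
$N$. By the Arzel\`a--Ascoli theorem, a subsequence converges in
$C^{r+1}(I)$ to a function $F$. By Lemma~\ref{formula},
$F(E)=\nu((-\infty,E])$ outside a countable set, and hence throughout
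$(-5,5)$ by right continuity. As $\nu$ is supported in $[-4,4]$, its
distribution function is of class $C^{r+1}$ on $\R$. The spectral
measure of $M=A/4$ is a rescaling of $\nu$.
\end{proof}

The theorem has a consequence for finite graphs. Let $p$ be a prime not
dividing $n$. The maps $x\mapsto nx$ and $x\mapsto x+1$ give an action
of $\BS(1,n)$ by finite automata on the $p$-ary rooted tree whose
levels are the rings $\Z/p^k\Z$ \cite{BSun}. Kambites, Silva and
Steinberg \cite{KSS} proved the following for a spherically transitive
action of a finitely generated group. If every non-identity element
fixes a null subset of the boundary, then the eigenvalue distributions
of the Markov operators on the levels converge weakly to the spectral
measure of the group. Our action is spherically transitive, and a
non-identity affine map fixes at most one $p$-adic integer. We
therefore obtain:

\begin{corollary}
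Let $n\geq n_0(r)$ and let $p$ be a prime not dividing $n$. Consider
the $4$-regular graph on $\Z/p^k\Z$ in which $x$ is joined to $x\pm1$
and to $n^{\pm1}x$. As $k\to\infty$, the eigenvalues of its Markov
operator become equidistributed with respect to a measure with a $C^r$
density. This measure does not depend on $p$, and its support is the
interval given in Theorem~\ref{spectrum}.\qed
\end{corollary}

The method requires the gain $n^{-1/4}$ in Lemma~\ref{transversal} to
outweigh the distortion on the fibres, and so it says nothing about
small $n$. Whether the spectral measure of $\BS(1,2)$ is absolutely
continuous remains open. We also do not know whether there is any $n$
for which the density is infinitely differentiable.

\end{document}
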